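\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\arcsinh}{arcsinh}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dW}{\mathsf{W}}
\newcommand{\dS}{\mathsf{S}}
\newcommand{\dE}{\mathsf{E}}
\newcommand{\dN}{\mathsf{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bsd}{\beta_{\mathrm{sd}}}
\newcommand{\sd}{\mathbin{\triangle}}

\title[The Ising critical point from a $4\times4$ matrix]
{The critical point and correlation length of the planar Ising model
from a $4\times4$ matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beffara and Duminil-Copin [\textit{Ann. Probab.} \textbf{40} (2012)
2667--2689] used Smirnov's observable to show that the Ising model on
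$\Z^2$ is critical at $\frac12\ln(1+\sqrt2)$, and to compute its
correlation length in every direction. We give a short proof of both
results. A parity count yields a linear relation between signed sums in
the high-temperature expansion. The triangle inequality in a weighted
$\ell^2$ space then bounds the spin correlations in terms of the norm of
a symmetric $4\times4$ matrix, and the resulting rate of decay is exact.
\end{abstract}

\maketitle

\section*{Introduction}

In the Ising model at inverse temperature $\beta>0$, each site $x$ of
$\Z^2$ carries a spin $\sigma(x)=\pm1$, and configurations are weighted
by $\exp[\beta\sum_{x\sim y}\sigma(x)\sigma(y)]$, the sum running over
nearest-neighbor bonds. Peierls \cite{Peierls} showed that there is a
phase transition, and Kramers and Wannier \cite{KW} predicted its
location from duality. Their prediction can be confirmed through
Onsager's solution \cite{Onsager}, through sharpness of the transition
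\cite{ABF,DT}, through Smirnov's observable \cite{Smirnov} as done by
Beffara and Duminil-Copin \cite{BD}, or through the Kac--Ward formula
\cite{KacWard,KLM,CD,LisFree,LisCircle}. Our first aim is a proof that
needs none of these tools.

\begin{theorem}\label{thm1}
The Ising model on $\Z^2$ has critical inverse temperature
\[
\beta_c=\tfrac12\ln\bigl(1+\sqrt2\bigr).
\]
\end{theorem}

Below $\beta_c$, the rate of decay of correlations can be extracted from
the exact formulas of McCoy and Wu \cite{MW}. Messikh \cite{Messikh}
recognized it as a large deviation rate for the simple random walk, and
Beffara and Duminil-Copin derived it by comparing their observable with
a massive Green function. The estimate behind our proof of
Theorem~\ref{thm1} gives this rate as well.

\begin{theorem}\label{thm2}
Let $0<\beta<\beta_c$, and write $\mathbb E_\beta$ for the expectation
under the unique infinite-volume measure. For every nonzero
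$a=(a_1,a_2)\in\Z^2$,
\[
\lim_{n\to\infty}-\frac1n\ln\mathbb E_\beta[\sigma(0)\sigma(na)]
=a_1\arcsinh(sa_1)+a_2\arcsinh(sa_2),
\]
where $s$ is the positive solution of
\[
\sqrt{1+(sa_1)^2}+\sqrt{1+(sa_2)^2}=\sinh2\beta+\frac1{\sinh2\beta}.
\]
\end{theorem}

Here is the argument. We insert explicit signs in the high-temperature
expansion of the two-point function, and obtain a real function on
oriented bonds. At each site except the origin, its four outgoing values
are the image of its four incoming values under $(\tanh\beta)M$, where
$M$ is a matrix of norm $1+\sqrt2$. This is a contraction when
$\tanh\beta<\sqrt2-1$. It remains one after weighting by
$e^{\lambda\cdot x}$ for small $\lambda$, so correlations decay
exponentially. Peierls' argument then completes the proof of
Theorem~\ref{thm1}. Theorem~\ref{thm2} is obtained by finding all the
admissible values of $\lambda$.

The closest earlier work is that of Kager, Lis and Meester \cite{KLM}
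and of Lis \cite{LisFree,LisFermion,LisCircle}, from which we take three
ideas. First, $M$ is a real form of one block of the Kac--Ward
transition matrix, whose norm was used to locate the critical point in
\cite{KLM}. Second, changing the signs of some bond weights in order to
recover the spin correlation appears in \cite{KLM} and
\cite[Lemma~4.1]{LisCircle}. Third, an eigenvector is used in
\cite{LisCircle} to bound critical correlations from below. Those papers
connect the matrix with the Ising model by means of the Kac--Ward
determinant or the expansion in signed loops, on graphs with crossing
edges. We replace that whole part by a one-page parity count, and need
no determinant formula, loop expansion or winding angle. Exponential
weights are a standard device going back to Combes and Thomas \cite{CT};
to our knowledge it had not been observed that they give the exact rate
here. Since our estimate holds on every finite subgraph at once, the
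special domains and the boundary analysis of \cite{BD} are not needed
either.

Section~\ref{secbasic} lists the textbook facts that we assume.
Section~\ref{secobs} defines the observable and proves the linear
relation. Theorems~\ref{thm1} and~\ref{thm2} are proved in
Sections~\ref{secone} and~\ref{sectwo}.

\section{Basic facts about the model}\label{secbasic}

Everything in this section is standard; see \cite[Chapter~3]{FV} and
\cite[Chapter~5]{Grimmett}.

\subsection*{The high-temperature expansion}
For a finite set of bonds $\omega$, let $\partial\omega$ be the set of
sites of odd degree in $\omega$. Call $\omega$ \emph{even} if
$\partial\omega=\varnothing$. Summing degrees over any $U\subset\Z^2$
gives
\begin{equation}\label{parity}
\#\{e\in\omega: e\text{ has exactly one endpoint in }U\}
\equiv|\partial\omega\cap U|\pmod 2.
\end{equation}
For a finite set of bonds $B$ and $t\in(0,1)$, put
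\[
Z_B(u,v):=\sum_{\omega\subset B:\ \partial\omega=\{u\}\sd\{v\}}t^{|\omega|},
\qquad
Z_B:=\sum_{\omega\subset B\text{ even}}t^{|\omega|}.
\]
When $t=\tanh\beta$, the ratio $Z_B(u,v)/Z_B$ is the expectation of
$\sigma(u)\sigma(v)$ for the model on $B$ with free boundary condition.

\subsection*{The low-temperature expansion}
Let $\mathbb P^+_\Lambda$ be the measure on a box $\Lambda$ with all
spins outside $\Lambda$ equal to $+1$. Associate to $\sigma$ the set
$\omega$ of dual bonds separating opposite spins. This is a bijection
onto the even subsets of the set of bonds dual to those meeting
$\Lambda$, and the probability of $\omega$ is proportional to
$e^{-2\beta|\omega|}$. The two expansions have the same parameter at
$\bsd:=\frac12\ln(1+\sqrt2)$:
\[
\tanh\bsd=e^{-2\bsd}=\sqrt2-1.
\]

\subsection*{Infinite volume and the critical point}
As $\Lambda\uparrow\Z^2$, the plus and free measures converge to Gibbs
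measures invariant under the symmetries of the lattice. Denote the first
by $\mathbb P^+$, and let $G(x)$ be the expectation of
$\sigma(0)\sigma(x)$ under the second. By Griffiths' inequalities, with
$t=\tanh\beta$, the ratio $Z_B(0,x)/Z_B$ increases to $G(x)$ as $B$
exhausts the lattice, and
\begin{equation}\label{griffiths}
G(x+y)\ge G(x)G(y),\qquad t^{|x|_1}\le G(x)\le 1.
\end{equation}
The usual definitions of $\beta_c$ (by magnetization, by uniqueness, by
long-range order) agree. We use only that the Gibbs measure is unique
for $\beta<\beta_c$, and that $G(x)$ does not tend to $0$ at infinity
for $\beta>\beta_c$.

\section{The observable}\label{secobs}

\subsection*{Signs and weights}
Let $\dW=(-1,0)$, $\dS=(0,-1)$, $\dE=(1,0)$ and $\dN=(0,1)$. Vectors of
$\R^4$ are indexed by these four directions \emph{in this order}, and
$\one:=(1,1,1,1)$. For a site $v$ and a direction $d$, let $[v,d]$ be
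the unoriented bond $\{v,v+d\}$. Set $\omega[v,d]=1$ if this bond
belongs to $\omega$, and $\omega[v,d]=0$ otherwise.

Fix real weights $t_e$ on the bonds, \emph{of arbitrary signs}, with
only finitely many nonzero, and let $w(\omega):=\prod_{e\in\omega}t_e$.
Let $\Omega(v)$ be the family of finite sets of bonds with
$\partial\omega=\{0\}\sd\{v\}$. Consider two half-infinite rows of
vertical bonds, one to the left of $0$ and one to the right of $v$:
\[
L:=\{[k\dW,\dN]:k\ge1\},\qquad R(v):=\{[v+k\dE,\dS]:k\ge1\}.
\]
Set $\varepsilon=\varepsilon(v,\omega):=(-1)^{|\omega\cap L|+|\omega\cap R(v)|}$,
and define four signs $\varepsilon_d=\varepsilon_d(v,\omega)$ by
\[
\varepsilon_\dW:=(-1)^{\omega[v,\dS]}\varepsilon,\qquad
\varepsilon_\dS:=\varepsilon,\qquad
\varepsilon_\dE:=\varepsilon,\qquad
\varepsilon_\dN:=(-1)^{\omega[v,\dE]}\varepsilon.
\]
The \emph{observable} $F(v)\in\R^4$ and the vector of \emph{incoming
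values} $I(v)\in\R^4$ are given by
\[
F_d(v):=\sum_{\omega\in\Omega(v):\ [v,d]\notin\omega}
\varepsilon_d(v,\omega)\,w(\omega),
\qquad
I_d(v):=t_{[v,-d]}\,F_d(v-d).
\]
Both vanish for all but finitely many $v$.

\subsection*{The linear relation}
The rows $L$ and $R(v)$ are disorder lines in the sense of Kadanoff and
Ceva \cite{KC}, and the next two lemmas are a form of the classical
propagation equation for order--disorder correlations; see \cite{CCK}
for its history and its link with the Kac--Ward matrix. We prove them
directly from \eqref{parity}.

\begin{lemma}\label{lembond}
For every site $v$ and direction $d$,
\[
I_{-d}(v)=\sum_{\omega\in\Omega(v):\ [v,d]\in\omega}
\varepsilon_d(v,\omega)\,w(\omega).
\]
\end{lemma}

\begin{proof}
Let $e=[v,d]$ and $v'=v+d$, so that $I_{-d}(v)=t_eF_{-d}(v')$. The map
$\omega\mapsto\omega':=\omega\sd\{e\}$ is a bijection from $\Omega(v)$
to $\Omega(v')$, and $w(\omega)=t_ew(\omega')$ when $e\in\omega$. It is
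therefore enough to show that
\[
\varepsilon_d(v,\omega)=\varepsilon_{-d}(v',\omega')
\qquad\text{for all }\omega\in\Omega(v).
\]
This claim is symmetric in the two endpoints of $e$, so we may assume
that $d\in\{\dE,\dN\}$.

If $d=\dE$, both signs involve only vertical bonds, on which $\omega$
and $\omega'$ agree. They are equal because $R(v)$ is the disjoint union
of $R(v')$ and $\{[v',\dS]\}$.

If $d=\dN$, let $H=\{v+k\dE:k\ge1\}$. The bonds with exactly one
endpoint in $H$ form the disjoint union of $R(v)$, $\{[v,\dE]\}$ and
$R(v')$, and $e$ is not among them. By \eqref{parity},
\[
\varepsilon_\dN(v,\omega)\,\varepsilon_\dS(v',\omega')
=(-1)^{|\{e\}\cap L|+|\partial\omega\cap H|}.
\]
Since $v\notin H$, we have $\partial\omega\cap H=\{0\}\cap H$. Finally,
$0\in H$ if and only if $e\in L$, so the product equals~$1$.
\end{proof}

\begin{lemma}\label{lemsite}
Let $z:=\sum_{\omega\text{ even}}w(\omega)$. For every site $v$,
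\begin{equation}\label{relation}
F(v)=M\,I(v)+z\,\delta_{v,0}\,\one,
\qquad\text{where }
M:=\begin{pmatrix}
1&1&0&-1\\
1&1&1&0\\
0&1&1&1\\
-1&0&1&1
\end{pmatrix}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\omega\in\Omega(v)$ and set
\[
\eta_0=(-1)^{\omega[v,\dW]}\varepsilon_\dW,\quad
\eta_1=\varepsilon_\dW,\quad
\eta_2=\varepsilon,\quad
\eta_3=\varepsilon_\dN,\quad
\eta_4=(-1)^{\omega[v,\dN]}\varepsilon_\dN.
\]
The indicators of $[v,d]\notin\omega$ and $[v,d]\in\omega$ are
$\frac12(1\pm(-1)^{\omega[v,d]})$. By the definition of $F$ and
Lemma~\ref{lembond}, the contributions of $\omega$ are thus
$\frac12w(\omega)$ times the following:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{lcccc}
\hline
 &\dW&\dS&\dE&\dN\\
\hline
F(v)&\eta_0+\eta_1&\eta_1+\eta_2&\eta_2+\eta_3&\eta_3+\eta_4\\
I(v)&\eta_2-\eta_3&\eta_3-\eta_4&\eta_1-\eta_0&\eta_2-\eta_1\\
MI(v)\quad&\eta_1-\eta_4&\ \eta_1+\eta_2-\eta_0-\eta_4\ 
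 &\ \eta_2+\eta_3-\eta_0-\eta_4\ &\eta_3-\eta_0\\
\hline
\end{array}
\]
Hence $\omega$ contributes $\frac12w(\omega)(\eta_0+\eta_4)$ to each
coordinate of $F(v)-MI(v)$.

Now $\eta_0\eta_4=(-1)^k$, where $k$ is the degree of $v$ in $\omega$.
If $v\ne0$, then $k$ is odd and the contribution vanishes. If $v=0$,
then $\omega$ is even and $\eta_0=\eta_4$. In this case $\eta_4$ records
the parity of $\omega$ on $L\cup\{[0,\dN],[0,\dE]\}\cup R(0)$. These are
the bonds with exactly one endpoint in $\{x:x_2\ge1\}\cup\{k\dE:k\ge1\}$,
so $\eta_4=1$ by \eqref{parity}.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{secone}

There are three steps. We first turn \eqref{relation} into a bound on
correlations in an arbitrary finite subgraph. We then apply this bound
to the high-temperature expansion when $\beta<\bsd$, and to the
low-temperature expansion when $\beta>\bsd$.

\subsection*{Step 1: A weighted estimate}
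For $\lambda\in\R^2$, let $D_\lambda$ be the diagonal $4\times4$ matrix
with entries $e^{\lambda\cdot d/2}$. Put
\[
K_\lambda:=D_\lambda MD_\lambda,\qquad\rho(\lambda):=\|K_\lambda\|.
\]
Throughout, $\|\cdot\|$ is the Euclidean ($\ell^2$) norm or the
associated operator norm.

\begin{proposition}\label{propupper}
Let $t\in(0,1)$ and $\lambda\in\R^2$ satisfy $t\rho(\lambda)<1$. There
is $C=C(t,\lambda)$ such that, for every finite set of bonds $B$ and
every site $x$,
\[
Z_B(0,x)\le Ce^{-\lambda\cdot x}Z_B.
\]
\end{proposition}

\begin{proof}
We choose the weights so as to cancel the sign at $x$. Let $t_e=-t$ on
$B\cap(L\sd R(x))$, let $t_e=t$ on the rest of $B$, and let $t_e=0$
outside $B$. Then $\varepsilon(x,\omega)w(\omega)=t^{|\omega|}$ for all
$\omega\subset B$. Splitting according to whether $[x,\dE]\in\omega$ and
using Lemma~\ref{lembond}, we get
\begin{equation}\label{recover}
Z_B(0,x)=F_\dE(x)+I_\dW(x).
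\end{equation}
Define $f(v):=e^{\lambda\cdot v}D_\lambda F(v)$ and
$g(v):=e^{\lambda\cdot v}D_\lambda^{-1}I(v)$; that is, weight each value
according to the midpoint of its bond. Relation \eqref{relation} and the
definition of $I$ become
\begin{equation}\label{weighted}
f(v)=K_\lambda\,g(v)+z\,\delta_{v,0}\,D_\lambda\one,
\qquad
g_d(v)=t_{[v,-d]}\,f_d(v-d).
\end{equation}
In $\ell^2(\Z^2;\R^4)$, the second identity gives $\|g\|\le t\|f\|$.
Since $|z|\le Z_B$, the first then gives
\[
\|f\|\le t\rho(\lambda)\|f\|+Z_B\|D_\lambda\one\|.
\]
The norm $\|f\|$ is finite because $f$ has finite support. By
\eqref{recover},
\[
e^{\lambda\cdot(x+\dE/2)}Z_B(0,x)=f_\dE(x)+g_\dW(x)\le2\|f\|
\le\frac{2\|D_\lambda\one\|}{1-t\rho(\lambda)}\,Z_B.\qedhere
\]
\end{proof}

\subsection*{Step 2: Exponential decay when $\beta<\bsd$}
The matrix $M$ is symmetric and satisfies
$(M-\mathrm{Id})^2=2\,\mathrm{Id}$, so $\|M\|\le1+\sqrt2$. Given
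$t<\sqrt2-1$, choose $c>0$ with $te^c(1+\sqrt2)<1$. For each direction
$d$ we have $\rho(cd)\le e^c(1+\sqrt2)$, so
Proposition~\ref{propupper} applies to $\lambda=cd$. After a
translation, we find $C=C(t)$ such that
\begin{equation}\label{decay}
Z_B(u,v)\le Ce^{-c|u-v|_\infty}Z_B\qquad\text{for all }B,u,v.
\end{equation}
For $\beta<\bsd$, take $t=\tanh\beta$. Then $G(x)\le Ce^{-c|x|_\infty}$,
and so $\beta\le\beta_c$. This proves $\beta_c\ge\bsd$.

\subsection*{Step 3: Symmetry breaking when $\beta>\bsd$}
We need to know that \eqref{decay} also controls the size of contours.
The following lemma comes from the known coupling between even subgraphs
and the random-cluster model \cite{GJ}, and has a direct proof.

\begin{lemma}\label{lemconnect}
For $u\ne v$, the sum of $t^{|\omega|}$ over the even sets
$\omega\subset B$ that connect $u$ to $v$ is at most $Z_B(u,v)$.
\end{lemma}

\begin{proof}
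Let $A$ contain each bond of $B$ independently with probability $t$. The
sum is the expected number of even subsets of $A$ connecting $u$ to $v$,
while $Z_B(u,v)$ is the expected number of $\omega\subset A$ with
$\partial\omega=\{u,v\}$. Fix $A$. If the first family is nonempty, then
$A$ contains a self-avoiding path $\gamma$ from $u$ to $v$, and
$\omega\mapsto\omega\sd\gamma$ injects the first family into the second.
\end{proof}

Let $\beta>\bsd$ and $t=e^{-2\beta}<\sqrt2-1$. Let
$J=\{1,\dots,n\}\times\{0\}$, and let $\Lambda$ be a box containing $J$.
Let $B$ consist of the duals of the bonds that meet $\Lambda$ and do not
have both endpoints in $J$. Under $\mathbb P^+_\Lambda$ conditioned on
$\sigma$ being constant on $J$, the set $\omega$ of dual bonds
separating opposite spins has law $t^{|\omega|}/Z_B$ on the even subsets
of $B$.

If $\sigma\equiv-1$ on $J$, the outer boundary of the minus cluster of
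$J$ is a circuit of $\omega$ surrounding $J$. This circuit crosses the
horizontal axis on both sides of $J$, so it connects
$(\frac12-k,\frac12)$ to $(n+\frac12+l,\frac12)$ for some integers
$k,l\ge0$. Lemma~\ref{lemconnect} and \eqref{decay}, applied on the dual
lattice, give
\[
\mathbb P^+_\Lambda(\sigma\equiv-1\text{ on }J\mid
\sigma\text{ is constant on }J)
\le\sum_{k,l\ge0}Ce^{-c(n+k+l)}\le\frac13
\]
for some large $n$ that does not depend on $\Lambda$. Letting
$\Lambda\uparrow\Z^2$, we obtain
\[
\mathbb P^+(\sigma\equiv-1\text{ on }J)
\le\tfrac12\,\mathbb P^+(\sigma\equiv+1\text{ on }J).
\]
Both probabilities are positive, as for any Gibbs measure. Thus
$\mathbb P^+$ and its image under $\sigma\mapsto-\sigma$ are distinct
Gibbs measures, and $\beta\ge\beta_c$. This proves $\beta_c\le\bsd$, and
with it Theorem~\ref{thm1}.\qed

\section{Proof of Theorem \ref{thm2}}\label{sectwo}

Fix $0<\beta<\beta_c$, so that $G(x)=\mathbb E_\beta[\sigma(0)\sigma(x)]$.
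Let $t=\tanh\beta$ and $\kappa:=\sinh2\beta=2t/(1-t^2)$. By
Theorem~\ref{thm1}, $\kappa<1$. By \eqref{griffiths} and Fekete's lemma,
the limit
\[
\tau(x):=\lim_{n\to\infty}-\frac1n\ln G(nx)
\]
exists for $x\in\Z^2$, and $G(x)\le e^{-\tau(x)}$. The function $\tau$
is even, subadditive and homogeneous, and
$0\le\tau(x)\le|x|_1\ln(1/t)$. It therefore extends, by homogeneity and
continuity, to a seminorm on $\R^2$. Define
\[
\Phi(\lambda):=\cosh\lambda_1+\cosh\lambda_2,\qquad
\mathcal W:=\{\lambda\in\R^2:\Phi(\lambda)\le\kappa+1/\kappa\}.
\]
The set $\mathcal W$ is compact and convex, and contains $0$ in its
interior.

\begin{proposition}\label{propwulff}
For every $a\in\R^2$, we have
$\tau(a)=\max_{\lambda\in\mathcal W}\lambda\cdot a$.
\end{proposition}

The proof rests on two lemmas. The first says that
Proposition~\ref{propupper} applies exactly in the interior of
$\mathcal W$. The second says that its conclusion cannot extend beyond
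$\mathcal W$.

\begin{lemma}\label{lemnorm}
The number $\rho(\lambda)$ is an eigenvalue of $K_\lambda$, and
$t\rho(\lambda)-1$ has the same sign (negative, zero or positive) as
$\Phi(\lambda)-\kappa-1/\kappa$.
\end{lemma}

\begin{proof}
The principal minors of $M$ of sizes one, three and four equal $1$, $-1$
and $1$, respectively. Those of size two equal $1$ for opposite
directions and $0$ otherwise. To get the principal minors of
$K_\lambda$, multiply by $e^{\lambda\cdot d}$ for each direction $d$
involved. Writing $\Phi=\Phi(\lambda)$ and $y=\frac12(r-1/r)$, we find
\[
\det(r\,\mathrm{Id}-K_\lambda)=r^4-2\Phi r^3+2r^2+2\Phi r+1
=4r^2(y^2-\Phi y+1).
\]
As $\Phi\ge2$, there is $y_0\ge1$ with $y_0+1/y_0=\Phi$. The eigenvalues
are then the numbers $y\pm\sqrt{y^2+1}$ with $y\in\{y_0,1/y_0\}$. Since
$K_\lambda$ is symmetric, $\rho(\lambda)=y_0+\sqrt{y_0^2+1}$. On the
other hand, $1/t=\kappa^{-1}+\sqrt{\kappa^{-2}+1}$. Hence
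$t\rho(\lambda)-1$ has the sign of $y_0-1/\kappa$. The claim follows
because $y+1/y$ is strictly increasing on $[1,\infty)$.
\end{proof}

\begin{lemma}\label{lemdiverge}
If $\Phi(\lambda)=\kappa+1/\kappa$, then
$\sum_{x\in\Z^2}e^{\lambda\cdot x}G(x)=\infty$.
\end{lemma}

\begin{proof}
By the reflection symmetries of $G$, we may assume that
$\lambda_1\ge0\ge\lambda_2$. Take $t_e=t$ on the set $B$ of bonds of a
box, and $t_e=0$ elsewhere. Then $z=Z_B$ and
$|F_d(v)|\le Z_B(0,v)\le zG(v)$. Divide \eqref{weighted} by $z$, and let
the box grow along a subsequence for which $f/z$ converges pointwise.
The limit, again denoted by $f$, satisfies \eqref{weighted} with $z=1$
and all weights equal to $t$, and
$|f_d(v)|\le e^{\lambda\cdot(v+d/2)}G(v)$.

Suppose that the series is finite. Then $\hat f:=\sum_vf(v)$ converges
absolutely, and summing \eqref{weighted} over $v$ gives
\[
\hat f=tK_\lambda\hat f+D_\lambda\one.
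\]
By Lemma~\ref{lemnorm}, there is $\varphi\ne0$ with
$tK_\lambda\varphi=\varphi$. Since $K_\lambda$ is symmetric, taking the
scalar product with $\varphi$ yields $\varphi\cdot D_\lambda\one=0$. The
nonzero vector $\psi:=D_\lambda\varphi$ thus satisfies
\[
\psi_\dW+\psi_\dS+\psi_\dE+\psi_\dN=0,\qquad
\psi_d=te^{\lambda\cdot d}(M\psi)_d.
\]
The first equation gives
$M\psi=-(\psi_\dE+2\psi_\dN,\ \psi_\dN,\ \psi_\dW,\ \psi_\dS+2\psi_\dW)$.
For $d=\dS$ and $d=\dE$, the second equation then reads
\[
\psi_\dS=-te^{-\lambda_2}\psi_\dN,\qquad
\psi_\dE=-te^{\lambda_1}\psi_\dW.
\]
Substituting these values in the equations for $d=\dW$ and $d=\dN$, we
get
\[
\psi_\dW=-\kappa e^{-\lambda_1}\psi_\dN,\qquad
\psi_\dN=-\kappa e^{\lambda_2}\psi_\dW.
\]
Both coefficients have modulus less than $1$. Hence
$\psi_\dW=\psi_\dN=0$ and $\psi=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propwulff}]
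Write $h(a):=\max_{\lambda\in\mathcal W}\lambda\cdot a$.

\smallskip
\textit{The upper bound on correlations.}
If $\Phi(\lambda)<\kappa+1/\kappa$, then Lemma~\ref{lemnorm} and
Proposition~\ref{propupper} give $G(x)\le Ce^{-\lambda\cdot x}$, and so
$\tau(x)\ge\lambda\cdot x$ for all $x$. Such vectors $\lambda$ are dense
in $\mathcal W$, hence $\tau\ge h$. In particular, $\tau$ is a norm.

\smallskip
\textit{The lower bound on correlations.}
Suppose that $\tau(a)>h(a)$. By the Hahn--Banach theorem, there is
$\mu\in\R^2$ with $\mu\cdot a=\tau(a)$ and $\mu\cdot x\le\tau(x)$ for
all $x$. Then $\mu\notin\mathcal W$, so
$\Phi(\theta\mu)=\kappa+1/\kappa$ for some $\theta\in(0,1)$. But
\[
\sum_{x\in\Z^2}e^{\theta\mu\cdot x}G(x)
\le\sum_{x\in\Z^2}e^{-(1-\theta)\tau(x)}<\infty,
\]
which contradicts Lemma~\ref{lemdiverge}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Since $a\ne0$ and $\kappa+1/\kappa>2$, the equation for $s$ has exactly
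one positive solution. Let $\lambda^*:=(\arcsinh(sa_1),\arcsinh(sa_2))$.
Then $\Phi(\lambda^*)=\kappa+1/\kappa$ and $\nabla\Phi(\lambda^*)=sa$.
By convexity of $\Phi$, every $\lambda\in\mathcal W$ satisfies
\[
sa\cdot(\lambda-\lambda^*)\le\Phi(\lambda)-\Phi(\lambda^*)\le0.
\]
Proposition~\ref{propwulff} therefore gives $\tau(a)=\lambda^*\cdot a$,
which is the stated formula.
\end{proof}

\end{document}
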